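\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\DGra{\mathsf{DGra}}
\def\Gra{\mathsf{Gra}}
\def\Pos{\mathsf{Pos}}
\def\Spc{\mathsf{Spc}}
\def\dist{\mathsf{dist}}
\def\Cyl{\mathsf{Cyl}}
\def\CC{\mathcal{C}}
\def\PP{\mathsf{P}}
\def\QQ{\mathsf{Q}}
\def\EE{\mathsf{E}}
\def\NN{\mathbb{N}}
\def\op{\mathrm{op}}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{The discrete homotopy hypothesis for classes of directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
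Directed graphs, localized at the cubical weak equivalences, are known to form the $\infty$-category of spaces, while undirected graphs are known not to. We locate the boundary between these results in two ways. A class of directed graphs closed under products and induced subgraphs models spaces if and only if one of its members has a one-way arrow, and this holds at every scale. The class of directed graphs satisfying $\dist(y,x)\leq\lambda\,\dist(x,y)$ models spaces if and only if $\lambda\geq 2$.
\end{abstract}

\maketitle

\tableofcontents

\section*{\bf Introduction}

Discrete homotopy theory attaches to a pointed graph $G$ a sequence of groups $A_n(G)$ \cite{BKLW01,BBdLL06}. Carranza and Kapulkin \cite{CK24} identified them with the homotopy groups of a space $NG$, which is assembled from all maps of cubes into $G$. Directed graphs (digraphs) have a homotopy theory of their own \cite{GLMY14}, and both the space $NG$ and this identification extend to them \cite{EIXYZ26}. A map $\varphi$ for which $N\varphi$ is an equivalence is called a \emph{cubical weak equivalence}.

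The \emph{discrete homotopy hypothesis} of \cite{CK26} predicts that inverting the cubical weak equivalences of graphs produces the $\infty$-category $\Spc$ of spaces. Carranza and Kapulkin proved this for $n$-types, for every $n$. Eldridge, Ivanov, Xu, Yau and Zhang \cite{EIXYZ26} proved the untruncated statement for the category $\DGra$ of all digraphs. Ivanov and Xu \cite{IX26} then disproved it for the subcategory $\Gra$ of graphs: no graph has the homotopy type of $S^2\vee S^2$. It is therefore natural to ask how much direction the theorem of \cite{EIXYZ26} needs. We give two sharp answers.

For an integer $r\geq1$, let $D_rG$ be the digraph with the vertices of $G$ and an arrow $x\to y$ whenever $\dist(x,y)\leq r$. Let $W_r$ be the class of maps $\varphi$ such that $D_r\varphi$ is a cubical weak equivalence. We regard a class $\CC$ of digraphs as a full subcategory of $\DGra$, and say that it \emph{satisfies the discrete homotopy hypothesis at scale $r$} if
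\[
N\circ D_r:\CC[W_r^{-1}]\longrightarrow\Spc
\]
is an equivalence of $\infty$-categories. The main theorem of \cite{EIXYZ26} is the case $\CC=\DGra$, $r=1$. Our first result is a dichotomy.

\begin{theorem*}[Th.~\ref{th:dichotomy}]
Let $\CC$ be a class of digraphs closed under isomorphisms, induced subdigraphs and products, and let $r\geq1$. Then $\CC$ satisfies the discrete homotopy hypothesis at scale $r$ if and only if $\CC\not\subseteq\Gra$.
\end{theorem*}

Thus a single one-way arrow is enough. The theorem covers every class axiomatized by implications between arrows and equalities, such as oriented graphs, acyclic digraphs, and digraphs without short directed cycles. It remains true if products are replaced by box products and directed unions. Its main ingredient is that the hypothesis holds, at every scale, for \emph{every} class containing the induced subdigraphs of directed hypercubes (Theorem~\ref{th:cubical}). This also applies to bipartite digraphs, triangle-free digraphs and Hasse diagrams.

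Our second result approaches $\Gra$ from the metric side. For a real number $\lambda\geq1$, call a digraph \emph{$\lambda$-reversible} if
\[
\dist(y,x)\leq\lambda\,\dist(x,y)\qquad\text{for all vertices }x,y.
\]
The metric of such a digraph is bi-Lipschitz to the metric of its underlying graph.

\begin{theorem*}[Th.~\ref{th:reversible}]
The class of $\lambda$-reversible digraphs satisfies the discrete homotopy hypothesis at scale $1$ if and only if $\lambda\geq2$.
\end{theorem*}

In particular, every connected space is realized by a strongly connected oriented graph in which each arrow lies on a directed triangle. The cofibrations of \cite{EIXYZ26} are inclusions of in-closed subdigraphs, and a strongly connected digraph has no such subdigraph other than itself and the empty one. The proof therefore needs a new gluing result, a wedge theorem for one-way cut vertices (Theorem~\ref{th:wedge}).

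In both theorems the ``only if'' part follows at once from \cite{IX26}, and our contribution is the ``if'' part. For posets, the first theorem amounts to a theorem of Thomason and Raptis \cite{Tho80,Rap10}. Induced subdigraphs of cubes were used to realize the homology of simplicial complexes in \cite{GMY14}. The digraphs $D_rG$ occur in \cite{DIMZ24}, and related theories at scale $r$ are studied in \cite{BCW14,LRW26}. We do not determine the reversibility threshold at scales $r\geq2$, and we do not classify the classes that are closed only under induced subdigraphs.

Section~\ref{sec:nerves} fixes notation, states the results that we quote, and proves a fibre lemma for maps from digraphs to posets. In Section~\ref{sec:resolution} we construct, for each $r$, a functorial resolution of a digraph by an induced subdigraph of a hypercube. Section~\ref{sec:dichotomy} deduces the first theorem, together with a similar dichotomy for $H$-colourable digraphs. In Section~\ref{sec:wedges} we prove the wedge theorem and compute the effect of adding a return path to an arrow. Section~\ref{sec:reversible} uses this computation to prove the second theorem.

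\section{\bf Cubical nerves at a given scale}\label{sec:nerves}

This section contains the definitions and quoted results, followed by three formal tools.

\subsection{Digraphs and their nerves}
Our conventions agree with those of \cite{EIXYZ26}.

\begin{definition}[Digraphs]
A \emph{digraph} is a set of vertices with a reflexive relation $x\to y$, and a map of digraphs is a function preserving the relation. The arrows $x\to x$ are \emph{degenerate}. A \emph{graph} is a digraph whose relation is symmetric. An \emph{oriented graph} is one whose relation is antisymmetric. Posets are regarded as transitive digraphs, and form a full subcategory $\Pos$.

We write $\dist(x,y)$ for the least length of a directed path from $x$ to $y$, and $x\rightsquigarrow y$ if there is such a path. The relation $\rightsquigarrow$ defines the \emph{transitive closure} $\tau G$. We call $G$ \emph{acyclic} if $\tau G$ is a poset. An induced subdigraph is \emph{in-closed} if no arrow enters it from outside, and \emph{out-closed} if no arrow leaves it.
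\end{definition}

\begin{definition}[Products and homotopy]
An arrow of a product $\prod G_i$ is an arrow in every coordinate. An arrow of the \emph{box product} $G\otimes H$ is an arrow in one coordinate and an equality in the other. Let $I_1$ be the digraph $0\to1$. A \emph{cube} is a digraph isomorphic to some $I_1^{\otimes n}$.

For maps $\varphi,\psi:G\to H$ we write $\varphi\to\psi$ if $\varphi(x)\to\psi(x)$ for all $x$. \emph{Homotopy} is the equivalence relation generated by $\to$. Cubes are contractible, and so are posets with a greatest element.
\end{definition}

\begin{definition}[Cubical nerve]
Let $\Box$ be the box category with both connections. It is generated by the maps between the sets $\{0,1\}^n$ that insert a constant coordinate, delete a coordinate, or replace two adjacent coordinates by their maximum or minimum. The \emph{cubical nerve} $N_1G$ is the presheaf on $\Box$ whose $n$-cubes are the maps $I_1^{\otimes n}\to G$. We identify $\Spc$ with the localization of cubical sets at the weak equivalences, and write $NG$ for the image of $N_1G$ in $\Spc$. The functor $N$ preserves coproducts and directed unions.
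\end{definition}

\begin{theorem}[{\cite[Lem.~2.4.1, Th.~5.3.6, Th.~6.3.3]{EIXYZ26}}]\label{th:quoted}\
\begin{enumerate}
\item Homotopy equivalences of digraphs are cubical weak equivalences.
\item Let $A\subseteq B$ be in-closed, and suppose that the least out-closed subdigraph containing $A$ is $A\otimes I_1$, with $A=A\otimes\{0\}$. Then $N$ takes every pushout along $A\to B$ to a pushout of spaces.
\item The functor $N:\DGra[W_1^{-1}]\to\Spc$ is an equivalence.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Cor.~6.4]{IX26}}]\label{th:IX}
There is no graph $G$ with $NG\simeq S^2\vee S^2$.
\end{theorem}

\begin{remark}[Scales]\label{rem:scales}
Put $N^{(r)}=N\circ D_r$, so that $W_r$ consists of the maps inverted by $N^{(r)}$. The scale matters: the directed triangle is a circle at scale $1$ and is contractible at scale $2$. We use the following evident facts. The functors $D_r$ and $\tau$ preserve homotopy equivalences. If $A\subseteq G$ is in-closed, then $D_rA$ and $\tau A$ are induced subdigraphs of $D_rG$ and $\tau G$. If $G$ is transitive, then $D_rG=G$.
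\end{remark}

\subsection{Colimits and localizations}
We write $\hocolim$ for colimits in $\Spc$, and $|\mathcal I|$ for the classifying space of a small category. The colimit of an $\mathcal I$-diagram of contractible spaces is $|\mathcal I|$. So it is unchanged by restriction along a functor that is an equivalence on classifying spaces.

\begin{lemma}\label{lem:degreewise}
Let $(X_i\to X)_{i\in\mathcal I}$ be a cocone of cubical sets. Suppose that, for every cube $x$ of $X$, the category of pairs $(i,y)$, where $y$ is a cube of $X_i$ over $x$, is weakly contractible. Then $\hocolim_iX_i\to X$ is an equivalence.
\end{lemma}
\begin{proof}
The space represented by a cubical set $X$ is naturally equivalent to $\hocolim_{\Box^\op}X_n$ \cite[Cor.~3.14]{ACK25}. The hypothesis says that $\hocolim_i(X_i)_n\to X_n$ is an equivalence for each $n$. The claim follows because colimits commute.
\end{proof}

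For the category of elements $\Box/X$, the categories in the lemma have initial objects. This gives the standard equivalence
\begin{equation}\label{eq:elements}
\hocolim_{(\Box^n\to X)\in\Box/X}\Box^n\xrightarrow{\ \simeq\ }X,
\end{equation}
and in particular $|\Box/X|\simeq X$. The next statement is a digraph version of Quillen's Theorem~A \cite{Qui73}.

\begin{proposition}[Fibre lemma]\label{prop:fibre}
Let $\pi:H\to P$ be a map from a digraph to a poset, and let $H_{\leq p}$ be the in-closed subdigraph on the vertices $h$ with $\pi(h)\leq p$. Then
\[
\hocolim_{p\in P}N^{(r)}H_{\leq p}\longrightarrow N^{(r)}H
\]
is an equivalence. If every $N^{(r)}H_{\leq p}$ is contractible, then $\pi\in W_r$.
\end{proposition}
\begin{proof}
A cube $f:I_1^{\otimes n}\to D_rH$ lands in $D_rH_{\leq p}$ exactly when $p\geq\pi f(1,\dots,1)$. The set of such $p$ has a least element, so Lemma~\ref{lem:degreewise} gives the first claim. For the second, compare the first claim for $\pi$ with the first claim for the identity of $P$, noting that each $P_{\leq p}$ is contractible.
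\end{proof}

\begin{lemma}\label{lem:localization}
Let $\CC\subseteq\mathcal D$ be classes of digraphs and let $E:\mathcal D\to\CC$ be a functor. Suppose that $E$ is joined to the identity by a zigzag of natural $W_r$-maps between endofunctors of $\mathcal D$, and that $E|_{\CC}$ is joined to the identity by such a zigzag between endofunctors of $\CC$. Then $\CC[W_r^{-1}]\to\mathcal D[W_r^{-1}]$ is an equivalence.
\end{lemma}
\begin{proof}
By two-out-of-three, all the functors in the zigzags preserve $W_r$. The zigzags descend to natural equivalences on the localizations, so $E$ induces an inverse to the inclusion.
\end{proof}

\section{\bf Resolutions inside hypercubes}\label{sec:resolution}

In this section we fix $r\geq1$ and replace an arbitrary digraph, functorially and up to $W_r$, by an induced subdigraph of a hypercube. The idea is to use only faces of one infinite cube, so that all the cubes involved share a system of coordinates.

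\subsection{The poset of singular cells}
We first show that these faces suffice to compute $N^{(r)}G$.

\begin{definition}[Cells]
Let $S\subseteq T$ be finite subsets of $\NN$. The \emph{$r$-cell} $[S,T]_r$ is the following digraph. Its vertices are the functions $x:\NN\to\{0,\dots,r\}$ that equal $r$ on $S$, vanish outside $T$, and take a value outside $\{0,r\}$ at no more than one point. A non-degenerate arrow increases one value by $1$. A vertex with all values in $\{0,r\}$ is a \emph{corner}.
\end{definition}

Thus $[S,T]_1$ is a cube, and $[S,T]_r$ is obtained from it by replacing each non-degenerate arrow with a directed path of length $r$. For $C=[S,T]_r$ we put $C^\circ=[S,T]_1$ and identify its vertices with the corners of $C$. Then $C^\circ$ is a subdigraph of $D_rC$. Any two $r$-cells are contained in a third.

\begin{lemma}\label{lem:cell}
For every $r$-cell $C$, the digraph $D_rC$ is contractible.
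\end{lemma}
\begin{proof}
Let $\rho(x)$ be the corner obtained from $x$ by replacing any value outside $\{0,r\}$ with $0$. Along a directed path, $\rho$ changes only when the path enters a corner, and then it moves along an arrow of $C^\circ$. A path of length at most $r$ enters at most one corner. Hence $\rho$ is a retraction $D_rC\to C^\circ$. Since $\rho(x)\to x$ in $D_rC$, it is a homotopy equivalence onto a cube.
\end{proof}

\begin{definition}[Singular cells]
Let $\PP_rG$ be the poset of pairs $(C,f)$, where $C$ is an $r$-cell and $f:C\to G$ is a map. We put $(C,f)\leq(C',f')$ if $C\subseteq C'$ and $f=f'|_C$. This poset is functorial in $G$. An order-preserving map $\alpha:\PP_rG\to\PP_rH$ is \emph{cellwise} if it has the form $(C,f)\mapsto(C,\alpha f)$.
\end{definition}

\begin{lemma}\label{lem:fresh}
Let $\alpha,\beta:\PP_rG\to\PP_rH$ be cellwise maps such that $(\alpha f)(x)\to(\beta f)(x)$ for every $(C,f)$ and every corner $x$ of $C$. Then $\alpha$ and $\beta$ induce homotopic maps $|U|\to|\PP_rH|$ for every finite subposet $U\subseteq\PP_rG$.
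\end{lemma}
\begin{proof}
Choose $\omega\in\NN$ outside all the sets $T$ that occur in $U$. For $(C,f)\in U$ with $C=[S,T]_r$, put
\[
C'=[S\cup\{\omega\},T\cup\{\omega\}]_r,\qquad \overline C=[S,T\cup\{\omega\}]_r.
\]
The cell $\overline C$ consists of $C$, its translate $C'$, and one directed path of length $r$ from each corner of $C$ to its translate. Let $\beta'f:C'\to H$ be the translate of $\beta f$. Define $\gamma f:\overline C\to H$ to be $\alpha f$ on $C$, to be $\beta'f$ on $C'$, and to take the value $(\beta f)(x)$ at the interior vertices of the path starting at the corner $x$. It is a digraph map by hypothesis.

These constructions commute with restriction to smaller cells. So they define order-preserving maps $\beta',\gamma:U\to\PP_rH$ with $\alpha\leq\gamma\geq\beta'$. Comparable maps of posets are homotopic, so $\alpha\simeq\beta'$ on $|U|$. The same argument for the pair $(\beta,\beta)$ gives $\beta\simeq\beta'$.
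\end{proof}

\begin{corollary}\label{cor:fresh}\
\begin{enumerate}
\item If $K$ is a cube, then $|\PP_1K|$ is contractible.
\item The map $p:\PP_rG\to\PP_1D_rG$ given by $(C,f)\mapsto(C^\circ,f|_{C^\circ})$ is an equivalence on classifying spaces.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Apply Lemma~\ref{lem:fresh} to the steps of a contraction of $K$. On each finite subposet, the identity of $\PP_1K$ is homotopic to a map factoring through $\PP_1(*)$. The latter is a directed poset, so it is weakly contractible.

(2) For every arrow $x\to y$ of $D_rG$, choose a directed path from $x$ to $y$ in $G$ of length exactly $r$, allowing degenerate steps. These paths extend each map $C^\circ\to D_rG$ to a map $C\to G$, and so define an order-preserving section $s$ of $p$. The cellwise map $sp$ does not change values at corners. By Lemma~\ref{lem:fresh}, it is homotopic to the identity on each finite subposet. Hence $p$ is injective on components and on homotopy groups. It is surjective on them because it has a section.
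\end{proof}

\begin{proposition}\label{prop:kappa}
For every digraph $G$, the canonical map
\[
\kappa:\hocolim_{(C,f)\in\PP_rG}N^{(r)}C\longrightarrow N^{(r)}G
\]
is an equivalence.
\end{proposition}
\begin{proof}
First let $r=1$. We use a comparison familiar from the theory of test categories \cite{Cis06}. Let $\mathcal K$ be the full subcategory of $\DGra$ on the $1$-cells and the digraphs $I_1^{\otimes n}$. Consider the functors
\[
\PP_1G\longrightarrow\mathcal K/G\longleftarrow\Box/N_1G.
\]
Their comma categories over an object $K\to G$ are $\PP_1K$ and $\Box/N_1K$. These are weakly contractible, by Corollary~\ref{cor:fresh}(1) and \eqref{eq:elements}. By Quillen's Theorem~A, both functors are equivalences on classifying spaces.

The diagram $(K\to G)\mapsto NK$ has contractible values. Its colimits over the three categories therefore agree, compatibly with their maps to $NG$. Over $\Box/N_1G$, the map to $NG$ is an equivalence by \eqref{eq:elements}, because the natural maps $\Box^n\to N_1(I_1^{\otimes n})$ are weak equivalences. This settles the case $r=1$.

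For general $r$ there is a commutative square
\[
\begin{tikzcd}
\displaystyle\hocolim_{(C,f)\in\PP_rG}NC^\circ \ar[r]\ar[d] & \displaystyle\hocolim_{(C,f)\in\PP_rG}ND_rC \ar[d,"\kappa"]\\
\displaystyle\hocolim_{(K,g)\in\PP_1D_rG}NK \ar[r] & ND_rG.
\end{tikzcd}
\]
The top map is an equivalence by Lemma~\ref{lem:cell}, the left map by Corollary~\ref{cor:fresh}(2), and the bottom map by the case $r=1$.
\end{proof}

\subsection{The resolution}
We now realize the colimit in Proposition~\ref{prop:kappa} by a digraph.

\begin{definition}[Cubical digraphs, cf.~\cite{GMY14}]
The \emph{hypercube} on a set $\Omega$ has the finite subsets of $\Omega$ as vertices, and its non-degenerate arrows add one element. A digraph is \emph{cubical} if it is isomorphic to an induced subdigraph of a hypercube. Cubical digraphs are acyclic.
\end{definition}

\begin{definition}[The resolution]
The vertices of $\QQ_rG$ are the pairs $(c,x)$, where $c$ is a nonempty finite chain in $\PP_rG$ and $x$ is a vertex of the cell of the least element of $c$. There is a non-degenerate arrow $(c,x)\to(c',x')$ in two cases:
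\begin{itemize}
\item $x=x'$, and $c'$ is obtained from $c$ by adding one element;
\item $c=c'$, and $x\to x'$ is a non-degenerate arrow.
\end{itemize}
The digraph $\QQ_rG$ is functorial in $G$, and there are natural digraph maps
\[
G\xleftarrow{\ \varepsilon\ }\QQ_rG\xrightarrow{\ \mu\ }\PP_rG,
\qquad \varepsilon(c,x)=f(x),\quad \mu(c,x)=\max c.
\]
Here $(C,f)$ is any element of $c$. The value $f(x)$ does not depend on this choice.
\end{definition}

\begin{theorem}\label{th:resolution}
The digraph $\QQ_rG$ is cubical. The maps $\varepsilon$, $\mu$ and $\QQ_rG\to\tau\QQ_rG$ belong to $W_r$.
\end{theorem}
\begin{proof}
The assignment
\[
(c,x)\longmapsto c\sqcup\{(\omega,j)\mid 1\leq j\leq x(\omega)\}
\]
identifies $\QQ_rG$ with an induced subdigraph of the hypercube on $\PP_rG\sqcup(\NN\times\{1,\dots,r\})$.

Fix $p=(C,f)\in\PP_rG$, and let $Q_p=(\QQ_rG)_{\leq p}$ be the fibre of $\mu$. The projection $Q_p\to C$, $(c,x)\mapsto x$, has the section $x\mapsto(\{p\},x)$. We claim that it is a homotopy equivalence. List the finitely many elements strictly below $p$ as $q_1,\dots,q_m$, and put
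\[
\rho_k(c,x)=\bigl((c\cup\{p\})\setminus\{q_1,\dots,q_k\},\,x\bigr),\qquad 0\leq k\leq m.
\]
Each $\rho_k$ is an endomorphism of $Q_p$, and
\[
\mathrm{id}\to\rho_0\leftarrow\rho_1\leftarrow\dots\leftarrow\rho_m.
\]
Since $\rho_m(c,x)=(\{p\},x)$, the claim follows.

By Lemma~\ref{lem:cell}, the space $N^{(r)}Q_p$ is contractible. So $\mu\in W_r$ by Proposition~\ref{prop:fibre}. The induced map $\tau\QQ_rG\to\PP_rG$ has fibres $\tau Q_p$. These are homotopy equivalent to the posets $\tau C$, which have greatest elements. So this map also lies in $W_r$, and hence so does $\QQ_rG\to\tau\QQ_rG$.

Finally, the projections $Q_p\to C$ are natural in $p$, and $\varepsilon|_{Q_p}$ is the projection followed by $f$. We obtain a commutative square
\[
\begin{tikzcd}
\displaystyle\hocolim_{p\in\PP_rG}N^{(r)}Q_p \ar[r,"\simeq"]\ar[d,"\simeq"'] & N^{(r)}\QQ_rG \ar[d,"\varepsilon"]\\
\displaystyle\hocolim_{(C,f)\in\PP_rG}N^{(r)}C \ar[r,"\kappa"] & N^{(r)}G.
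\end{tikzcd}
\]
The top map is an equivalence by Proposition~\ref{prop:fibre}, and $\kappa$ is one by Proposition~\ref{prop:kappa}. Thus $\varepsilon\in W_r$.
\end{proof}

\section{\bf The dichotomy}\label{sec:dichotomy}

In this section we turn the resolution into equivalences of $\infty$-categories and prove the first main theorem.

\subsection{Two sufficient conditions}
Transitive classes contain too few cubical digraphs, so they are treated separately.

\begin{theorem}\label{th:cubical}
A class $\CC$ satisfies the discrete homotopy hypothesis at every scale $r\geq1$ in each of the following cases:
\begin{enumerate}
\item $\CC$ contains all cubical digraphs;
\item $\CC$ contains all posets and consists of transitive digraphs.
\end{enumerate}
\end{theorem}
\begin{proof}
If $G$ is transitive, then $\varepsilon$ factors through the poset $\tau\QQ_rG$. By Theorem~\ref{th:resolution} we have natural zigzags in $W_r$
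\begin{align}
G&\longleftarrow\QQ_rG\longrightarrow\PP_rG &&\text{for all }G,\label{eq:zig1}\\
G&\longleftarrow\tau\QQ_rG\longrightarrow\PP_rG &&\text{for transitive }G.\label{eq:zig2}
\end{align}
Lemma~\ref{lem:localization}, with $E=\PP_r$, shows that
\begin{equation}\label{eq:pos}
\Pos[W_r^{-1}]\longrightarrow\DGra[W_r^{-1}]
\end{equation}
is an equivalence for every $r$. Taking $r=1$ and using Theorem~\ref{th:quoted}(3), we see that $\Pos$ satisfies the hypothesis at scale $1$. Since $D_r$ is the identity on posets, $\Pos$ satisfies it at every scale. By \eqref{eq:pos}, so does $\DGra$.

In case (1), apply Lemma~\ref{lem:localization} to $\CC\subseteq\DGra$, with $E=\QQ_r$ and the map $\varepsilon$. In case (2), apply it to $\Pos\subseteq\CC$, with $E=\PP_r$ and the zigzag \eqref{eq:zig2}.
\end{proof}

\begin{remark}
Proposition~\ref{prop:fibre} gives a natural equivalence $NP\simeq|P|$ for posets $P$. So the appeal to Theorem~\ref{th:quoted}(3) can be replaced by the fact that posets model spaces \cite{Tho80,Rap10}. The argument then gives another proof of Theorem~\ref{th:quoted}(3).
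\end{remark}

\subsection{Classes closed under products}
We show that one arrow without a reverse forces one of the two conditions above.

\begin{theorem}\label{th:dichotomy}
Let $\CC$ be a class of digraphs closed under isomorphisms and induced subdigraphs. Assume that $\CC$ is also closed either under arbitrary products, or under box products and directed unions. Then, for every $r\geq1$, the class $\CC$ satisfies the discrete homotopy hypothesis at scale $r$ if and only if $\CC\not\subseteq\Gra$.
\end{theorem}
\begin{proof}
If $G$ is a graph, then so is $D_rG$. Hence for $\CC\subseteq\Gra$ the functor $N^{(r)}$ is not essentially surjective, by Theorem~\ref{th:IX}.

Suppose that $\CC\not\subseteq\Gra$. Some member has an arrow without a reverse, so $I_1\in\CC$. If $\CC$ is closed under box products and directed unions, it contains all hypercubes, and Theorem~\ref{th:cubical}(1) applies.

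Now let $\CC$ be closed under products. A poset $P$ embeds in the product $I_1^P$ as an induced subdigraph, by sending $x$ to the indicator function of $P_{\leq x}$. So $\CC$ contains all posets. If all members of $\CC$ are transitive, Theorem~\ref{th:cubical}(2) applies.

Otherwise some $H\in\CC$ has arrows $x\to y\to z$ and no arrow $x\to z$. For $k\geq0$, define a map $\varphi_k$ from the hypercube on a set $\Omega$ to $H$ by
\[
\varphi_k(S)=\begin{cases}x,&|S|\leq k,\\ y,&|S|=k+1,\\ z,&|S|\geq k+2.\end{cases}
\]
Together with the indicator function of $S$, these give an injective map from the hypercube to $I_1^\Omega\times H^{\NN}$. Suppose that there is an arrow from the image of $S$ to the image of $S'$. The first factor shows that $S\subseteq S'$, and $\varphi_{|S|}$ shows that $|S'|\leq|S|+1$. So the hypercube is embedded as an induced subdigraph. Thus $\CC$ contains all cubical digraphs, and Theorem~\ref{th:cubical}(1) applies.
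\end{proof}

\subsection{Colourable digraphs}
Without closure under products, a bound on the length of directed paths is a further obstruction. Call $G$ \emph{$H$-colourable} if there is a map $G\to H$ that takes non-degenerate arrows to non-degenerate arrows.

\begin{proposition}
Let $H$ be a nonempty finite digraph and let $r\geq1$. The $H$-colourable digraphs satisfy the discrete homotopy hypothesis at scale $r$ if and only if $H$ is not acyclic.
\end{proposition}
\begin{proof}
If $H$ has a directed cycle of length $k\geq2$, then $S\mapsto|S|\bmod k$ is an $H$-colouring of every hypercube. So Theorem~\ref{th:cubical}(1) applies.

Let $H$ be acyclic with $k$ vertices, and let $G$ be $H$-colourable. Then $G$ is acyclic, and it has no sequence $g_0\rightsquigarrow\dots\rightsquigarrow g_k$ with consecutive terms distinct. Triangulate $N_1D_rG$ by replacing each $\Box^n$ with $(\Delta^1)^n$. A simplex is represented by a cube $f$ and a chain $x_0\leq\dots\leq x_m$ in $\{0,1\}^n$, and its vertices satisfy $f(x_0)\rightsquigarrow\dots\rightsquigarrow f(x_m)$.

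If $f(x_0)=f(x_m)$, then $f$ is constant on the face between $x_0$ and $x_m$. The simplex is then a degeneracy of a vertex, so normalized cochains of positive degree vanish on it. By the Alexander--Whitney formula, any product of $k$ such cochains is zero. Hence $N^{(r)}G$ is not equivalent to the $k$-dimensional torus.
\end{proof}

\section{\bf One-way wedges}\label{sec:wedges}

From now on we work at scale $1$. In this section we prove that $N$ respects certain gluings that create long directed paths and directed cycles.

\subsection{The wedge theorem}
When a cut vertex is crossed in one direction only, a cube can still meet both sides. We subdivide such a cube so that each piece lies on one side. The subdivision resembles the edgewise subdivision of a simplicial set.

\begin{theorem}\label{th:wedge}
Let $A\subseteq G$ be in-closed and let $B\subseteq G$ be out-closed. Suppose that $A\cap B$ is a single vertex $s$, and that every arrow of $G$ lies in $A$ or in $B$. Then the inclusion
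\[
Y=N_1A\cup N_1B\longrightarrow N_1G
\]
is a weak equivalence. Thus $NG\simeq NA\vee NB$.
\end{theorem}
\begin{proof}
Note that $A\setminus s$ is in-closed and $B\setminus s$ is out-closed. Collapsing $B$, respectively $A$, to $s$ gives retractions $\rho_A:G\to A$ and $\rho_B:G\to B$.

\emph{Step 1: extending a cube.} Let $\Theta$ be the poset $\{0<1<2\}$. The digraphs $\Theta^{\otimes n}$ form a cocubical digraph, in which cofaces insert $0$ or $2$ and coconnections are given by $\max$ and $\min$. Define $u,v:\Theta\to I_1$ and $j:I_1\to\Theta$ by
\[
u(0)=0,\ u(1)=u(2)=1;\qquad v(0)=v(1)=0,\ v(2)=1;\qquad j(0)=0,\ j(1)=2.
\]
Applied coordinatewise, these give maps of cocubical digraphs, for which we use the same letters. We have $uj=vj=\mathrm{id}$, and $vt\rightsquigarrow ut$ for every $t\in\Theta^{\otimes n}$.

For $f:I_1^{\otimes n}\to G$ define a function $\hat f:\Theta^{\otimes n}\to G$ by
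\[
\hat f(t)=\begin{cases}
f(ut),& f(ut)\in A,\\
f(vt),& f(vt)\in B,\\
s,&\text{otherwise}.
\end{cases}
\]
If the first two conditions both hold, then $f(vt)\rightsquigarrow f(ut)$ forces both values to be $s$. So $\hat f$ is well defined. Moreover, $\hat f(t)=\rho_Af(ut)$ whenever $\hat f(t)\in A$, and $\hat f(t)=\rho_Bf(vt)$ whenever $\hat f(t)\in B$.

We check that $\hat f$ is a digraph map. Let $t\to t'$ be an arrow. By the last two formulas, it suffices to show that $\hat f(t)$ and $\hat f(t')$ lie both in $A$ or both in $B$. If $\hat f(t)\in B\setminus s$, then $f(vt)\in B\setminus s$. Hence $f(vt')\in B\setminus s$, and so $\hat f(t')\in B$. Suppose instead that $\hat f(t)\in A\setminus s$ and $\hat f(t')\in B\setminus s$. Then $f(ut)\in A\setminus s$ and $f(vt')\in B\setminus s$, so $f(ut')\in B\setminus s$. The arrow $f(ut)\to f(ut')$ then lies in neither $A$ nor $B$, which is impossible.

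\emph{Step 2: properties of the extension.} For $e\in\{0,1\}^n$, let $K_e\subseteq\Theta^{\otimes n}$ be the cube $\prod_i\{e_i,e_i+1\}$. The following hold.
\begin{itemize}
\item[(a)] The assignment $f\mapsto\hat f$ commutes with the morphisms of $\Box$, and $\hat fj=f$.
\item[(b)] If $f$ lands in $A$, then so does $\hat f$. The same is true for $B$.
\item[(c)] For every $f$ and $e$, the image $\hat f(K_e)$ lies in $A$ or in $B$.
\end{itemize}
Properties (a) and (b) are immediate from the formula. For (c), observe that $vt\rightsquigarrow e\rightsquigarrow ut$ for all $t\in K_e$. If $f(e)\in A$, then $f(vt)\in A$, and so $\hat f(t)\in A$. If $f(e)\in B$, then $f(ut)\in B$, and so $\hat f(t)\in B$.

Put $Z^n=\bigcup_eN_1K_e\subseteq N_1(\Theta^{\otimes n})$. The cocubical structure maps take each $K_e$ into some $K_{e'}$, so $Z^\bullet$ is a cocubical subobject. Every intersection of cubes $K_e$ is a cube containing $(1,\dots,1)$. Lemma~\ref{lem:degreewise}, applied to the poset of nonempty families of these cubes, shows that $Z^n$ is weakly contractible. So is $N_1(\Theta^{\otimes n})$, since $\Theta^{\otimes n}$ is contractible.

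\emph{Step 3: comparison.} Let $X$ be either $Y$ or $N_1G$. We have equivalences
\[
\hocolim_{\Box/X}\Box^n\xrightarrow{\ j\ }\hocolim_{\Box/X}N_1(\Theta^{\otimes n})\longleftarrow\hocolim_{\Box/X}Z^n=:h(X),
\]
because all three diagrams have contractible values. By (a) and (b), the maps $N_1\hat f$ define a map from the middle term to $X$. Its restriction along $j$ is the equivalence \eqref{eq:elements}. Hence the induced map $h(X)\to X$ is an equivalence.

By (c), the cocone defining $h(N_1G)\to N_1G$ lands in $Y$. We obtain a sequence
\[
h(Y)\longrightarrow h(N_1G)\longrightarrow Y\longrightarrow N_1G
\]
in which both composites of two consecutive maps are equivalences. It follows that all three maps are equivalences.
\end{proof}

\subsection{Return paths}
We next close arrows up to directed triangles. Let $\Delta$ be the directed triangle $x\to y\to z\to x$, and embed $I_1$ in it as the arrow $x\to y$.

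\begin{definition}[Marked digraphs]
A \emph{marked digraph} is a pair $(G,M)$, where $M$ is a set of arrows $e=(x_e\to y_e)$ of $G$ such that there is no directed path from $y_e$ to $x_e$. In particular, marked arrows are non-degenerate. A morphism of marked digraphs is a digraph map that takes each marked arrow to a marked or a degenerate arrow.

Let $G^+$ be obtained from $G$ by adding, for each $e\in M$, a vertex $z_e$ and arrows $y_e\to z_e\to x_e$. Thus there is a pushout
\begin{equation}\label{eq:return}
\begin{tikzcd}
\coprod_MI_1\ar[r]\ar[d] & G\ar[d]\\
\coprod_M\Delta\ar[r] & G^+.
\end{tikzcd}
\end{equation}
\end{definition}

\begin{proposition}\label{prop:return}
For every marked digraph, $N$ takes the square \eqref{eq:return} to a pushout of spaces.
\end{proposition}
\begin{proof}
Let $Y\subseteq N_1G^+$ be the cubical subset generated by $N_1G$ and the new arrows. It suffices to show that $Y\to N_1G^+$ is a weak equivalence. Indeed, let $Y_0\subseteq N_1\Delta$ be the corresponding subset for $I_1$ with its arrow marked. Then $Y_0\to N_1\Delta$ is a weak equivalence as well, and $Y$ is the pushout of $N_1G$ along the monomorphism $\coprod_MN_1I_1\to\coprod_MY_0$.

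We pass to a covering digraph, as in \cite{DIMZ24}. Let $F$ be the free group on $M$. Give the arrow $z_e\to x_e$ the label $e\in F$, and give every other arrow of $G^+$ the label $1$. The label of a path is the product of the labels of its arrows.

We claim that two paths $a\to b\to c$ and $a\to b'\to c$, with degenerate arrows allowed, have the same label. Each contains at most one arrow with a nontrivial label. Suppose that the first contains $z_e\to x_e$. If $a=z_e$, then $c\neq z_e$, because $x_e\neq y_e$. So the second path also leaves $z_e$, necessarily along $z_e\to x_e$. If $a\neq z_e$, then $(a,b,c)=(y_e,z_e,x_e)$. Since $G$ has no path from $y_e$ to $x_e$, the vertex $b'$ is new, and therefore $b'=z_e$. This proves the claim.

Let $\widetilde G$ have the vertices $(a,g)$, with $a\in G^+$ and $g\in F$, and an arrow $(a,g)\to(b,g\ell)$ for each arrow $a\to b$ with label $\ell$. Any two directed paths in a cube with the same ends differ by moves across squares. By the claim, a cube in $G^+$ therefore has exactly one lift to $\widetilde G$ for each lift of its initial vertex. So $F$ acts freely on $N_1\widetilde G$ with quotient $N_1G^+$, and on the preimage $\widetilde Y$ of $Y$ with quotient $Y$. These quotients are homotopy quotients, by Lemma~\ref{lem:degreewise}. It remains to show that $\widetilde Y\to N_1\widetilde G$ is a weak equivalence.

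The digraph $\widetilde G$ consists of copies of $G$, indexed by the vertices of the Cayley tree of $F$, together with one path
\[
(y_e,g)\to(z_e,g)\to(x_e,ge)
\]
for each edge $(g,ge)$ of the tree. For a finite subtree $U$, let $\widetilde G_U$ consist of the copies and paths indexed by $U$, and put $\widetilde Y_U=\widetilde Y\cap N_1\widetilde G_U$. By passage to directed unions, it is enough to prove that $\widetilde Y_U\to N_1\widetilde G_U$ is a weak equivalence. We use induction on the number of edges of $U$. If there are none, the map is an equality.

Otherwise remove an edge $(g,ge)$, leaving subtrees $U_1\ni g$ and $U_2\ni ge$. Put
\[
s=(z_e,g),\qquad A=\widetilde G_{U_1}\cup\{s\},\qquad B=\{s\}\cup\widetilde G_{U_2}.
\]
Theorem~\ref{th:wedge} applies to $\widetilde G_U=A\cup B$. The vertex $s$ is attached to $\widetilde G_{U_1}$ by a single arrow, so $\widetilde G_{U_1}\to A$ is a homotopy equivalence. The cubical set $\widetilde Y\cap N_1A$ is $\widetilde Y_{U_1}$ with that arrow attached. By induction, $\widetilde Y\cap N_1A\to N_1A$ is a weak equivalence, and the same holds for $B$. Gluing at $s$, we find that both maps in
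\[
\widetilde Y_U\longrightarrow N_1A\cup N_1B\longrightarrow N_1\widetilde G_U
\]
are weak equivalences.
\end{proof}

\section{\bf Reversible digraphs}\label{sec:reversible}

In this section we prove the second main theorem. A digraph is $\lambda$-reversible exactly when every arrow $x\to y$ admits a path from $y$ to $x$ of length at most $\lambda$. We extend the terminology by calling a digraph \emph{$\infty$-reversible} if its components are strongly connected.

\subsection{Triangular completion}
Each return path creates a loop, which we fill with a disc. The disc brings new arrows, so the process has to be iterated.

\begin{definition}[Triangular completion]
Let $\Gamma$ be the digraph $\Delta\otimes I_1$ with an extra vertex $o$ and arrows $o\to(w,1)$ for all $w\in\Delta$. We identify $\Delta$ with $\Delta\otimes\{0\}\subseteq\Gamma$.

For a marked digraph $(G,M)$, let $G'$ be obtained from $G^+$ by gluing a copy $\Gamma_e$ of $\Gamma$ along each triangle $x_e\to y_e\to z_e\to x_e$. Let $M'$ consist of the arrows $(w,0)\to(w,1)$ and $o\to(w,1)$ in these copies. Each copy of $\Delta\otimes\{1\}$ is out-closed in $G'$, so $(G',M')$ is a marked digraph.

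This construction is a functor. A morphism $\varphi$ takes $\Gamma_e$ identically to $\Gamma_{\varphi(e)}$ if $\varphi(e)$ is marked, and collapses $\Gamma_e$ to the vertex $\varphi(x_e)$ if $\varphi(e)$ is degenerate. The \emph{triangular completion} $\EE(G,M)$ is the union of the iterates
\[
G\subseteq G'\subseteq G''\subseteq\cdots.
\]
\end{definition}

\begin{proposition}\label{prop:completion}
The natural inclusion $G\to\EE(G,M)$ is a cubical weak equivalence. Every non-degenerate arrow of $\EE(G,M)$, except possibly the unmarked arrows of $G$, lies on a directed triangle. If $G$ is an oriented graph, then so is $\EE(G,M)$.
\end{proposition}
\begin{proof}
Let $\rho:\Gamma\to\Gamma$ fix $o$ and send $(w,i)$ to $(w,1)$. Then $\mathrm{id}\to\rho\leftarrow\mathrm{const}_o$, so $\Gamma$ is contractible. The subdigraph $\coprod_M\Delta\subseteq\coprod_M\Gamma$ satisfies the hypothesis of Theorem~\ref{th:quoted}(2). Together with Proposition~\ref{prop:return}, this shows that
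\[
\begin{tikzcd}
\coprod_MNI_1\ar[r]\ar[d] & NG\ar[d]\\
\coprod_MN\Gamma\ar[r] & NG'
\end{tikzcd}
\]
is a pushout of spaces. Its left map is an equivalence, so $G\to G'$ is a cubical weak equivalence. The first claim follows by iterating and passing to the union.

An arrow marked at some stage lies on a directed triangle at the next stage. A new non-degenerate arrow that is not marked lies in a copy of $\Delta\otimes\{0\}$ or of $\Delta\otimes\{1\}$. This proves the second claim. Finally, every new non-degenerate arrow has a new endpoint, and none of them has a reverse. This proves the third.
\end{proof}

\subsection{The threshold}
An arbitrary digraph may have arrows that cannot be marked. We deal with this by completing its acyclic resolution instead.

\begin{theorem}\label{th:reversible}
Let $1\leq\lambda\leq\infty$. The class of $\lambda$-reversible digraphs satisfies the discrete homotopy hypothesis at scale $1$ if and only if $\lambda\geq2$. For $\lambda\geq2$, the class of $\lambda$-reversible oriented graphs satisfies it as well.
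\end{theorem}
\begin{proof}
For $\lambda<2$, the $\lambda$-reversible digraphs are exactly the graphs, and Theorem~\ref{th:IX} applies. Let $\lambda\geq2$, and let $\CC$ be either of the two classes in the statement.

For any digraph $G$, the digraph $\QQ_1G$ is acyclic, so we may mark all its non-degenerate arrows. Let $\Cyl(G)$ be the disjoint union of $G$ and $\QQ_1G$, with an additional arrow $\varepsilon(q)\to q$ for each vertex $q$ of $\QQ_1G$. Mark all non-degenerate arrows of $\Cyl(G)$ that are not in $G$. This is allowed because $\QQ_1G$ is acyclic and out-closed in $\Cyl(G)$. Both marked digraphs are functorial in $G$, and $\QQ_1G\to\Cyl(G)$ is a morphism of marked digraphs.

The map $\varepsilon$ extends to a retraction $\rho:\Cyl(G)\to G$ with $\rho(a)\to a$ for all $a$. So $G\to\Cyl(G)$ and $\rho$ are homotopy equivalences. Since $\varepsilon\in W_1$ by Theorem~\ref{th:resolution}, the inclusion $\QQ_1G\to\Cyl(G)$ lies in $W_1$ too. By Proposition~\ref{prop:completion}, we obtain natural cubical weak equivalences
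\begin{equation}\label{eq:final}
G\longrightarrow\EE\,\Cyl(G)\longleftarrow\EE\,\QQ_1G.
\end{equation}

By the same proposition, $\EE\,\QQ_1G$ is a $2$-reversible oriented graph, so it belongs to $\CC$ for every $G$. In $\EE\,\Cyl(G)$, every non-degenerate arrow outside $G$ lies on a directed triangle. Moreover, $\EE\,\Cyl(G)$ is oriented if $G$ is. Hence the zigzag \eqref{eq:final} stays in $\CC$ whenever $G\in\CC$.

Lemma~\ref{lem:localization}, with $E=\EE\,\QQ_1$, now shows that $\CC[W_1^{-1}]\to\DGra[W_1^{-1}]$ is an equivalence. Theorem~\ref{th:quoted}(3) completes the proof.
\end{proof}

\begin{corollary}
Every connected space is equivalent to $NG$ for a strongly connected oriented graph $G$ in which each non-degenerate arrow lies on a directed triangle.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{th:reversible} to the $2$-reversible oriented graphs. In such a digraph, a shortest return path of a non-degenerate arrow has length exactly $2$, and every component is strongly connected.
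\end{proof}

\end{document}
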